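\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Rank of a co-doubly commuting submodule]{Rank of a co-doubly commuting submodule of $H^2(\D^n)$ need not be $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vp_1,\ldots,\vp_n$ be non-constant inner functions on the disc, with model spaces $\clq_{\vp_j}$. We show that for a generic pair $(\vp_1,\vp_2)$ of singular inner functions, every $n$, and all $\vp_3,\ldots,\vp_n$,
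\[
\rank\,(\clq_{\vp_1}\otimes\cdots\otimes\clq_{\vp_n})^\perp\le 3,
\]
and that the bound is attained. Chattopadhyay, Das and Sarkar asked whether this rank always equals $n$. The answer is therefore negative for every $n\ge4$. On the other hand, the rank is $n$ if each $\vp_j$, with at most one exception, has a zero or has singular mass on a Beurling--Carleson set.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{submodule} of the Hardy space $H^2(\D^n)$ is a closed subspace invariant under multiplication by the coordinate functions. Write $[g_1,\ldots,g_k]$ for the smallest submodule containing $g_1,\ldots,g_k$. The \emph{rank} of a submodule $\cls$ is the least $k$ for which $\cls$ has this form, and is infinite if there is no such $k$.

For an inner function $\vp$ on $\D$ put $\clq_\vp=H^2(\D)\ominus\vp H^2(\D)$. Throughout, $\Phi=(\vp_1,\ldots,\vp_n)$, $n\ge2$, is a tuple of non-constant inner functions, $\vp_j$ is regarded as a function of $z_j$, and
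\[
\cls_\Phi=(\clq_{\vp_1}\otimes\cdots\otimes\clq_{\vp_n})^\perp=\sum_{j=1}^n\vp_jH^2(\D^n).
\]
Apart from tensor factors equal to $H^2(\D)$, these are the non-trivial \emph{co-doubly commuting} submodules \cite{INS,S}. Clearly $\rank\cls_\Phi\le n$.

Chattopadhyay, Das and Sarkar \cite{CDS} proved that equality holds for $n=2$, which settled a problem of Douglas and Yang \cite{DY}. They asked whether $\rank\cls_\Phi=n$ for all $n$ and $\Phi$. Chattopadhyay, Sarkar and Sarkar \cite{CSS} then proved this formula when every $\vp_j$ has a zero in $\D$.

We show that the formula is false in general, and that the rank need not even grow with $n$. Let $\mathfrak S$ be the set of zero-free inner functions $\vp$ on $\D$ with $\vp(0)>0$. By Hurwitz's theorem it is closed in $H^2(\D)$, so it is a complete metric space.

\begin{thm*}
There is a dense $G_\delta$ set $\mathcal G\subseteq\mathfrak S\times\mathfrak S$ such that, for every $n\ge2$, the following hold.
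\begin{enumerate}
\item[(a)] If $(\vp_1,\vp_2)\in\mathcal G$, then $\rank\cls_\Phi\le3$.
\item[(b)] If in addition two of $\vp_3,\ldots,\vp_n$ have zeros, then $\rank\cls_\Phi=3$.
\item[(c)] If each $\vp_j$, with at most one exception, has a zero or has a singular measure charging a Beurling--Carleson set, then $\rank\cls_\Phi=n$.
\end{enumerate}
\end{thm*}

A Beurling--Carleson set is a closed null subset of $\T$ whose complementary arcs satisfy $\sum|I|\log(1/|I|)<\infty$. As an example of (b), the submodule $[\vp_1,\vp_2,z_3,\ldots,z_n]$ has rank $3$ for all $n\ge4$. Part (c) contains the Hardy space formulas of \cite{CDS} and \cite{CSS}, and shows that a counterexample needs two singular functions. Part (a) holds for a much larger class of submodules (Theorem \ref{main}). The case $n=3$ of the question of \cite{CDS} is not decided here.

The two variable proof in \cite{CDS} rests on a bilinear form, in effect a $2\times2$ determinant with entries in $H^2$. Such a determinant lies in $H^1$. A $3\times3$ determinant lies only in $H^{2/3}$, which is not locally convex, and we shall see that the $3\times3$ identity matrix can be an $H^2$-limit of matrices that have rank two modulo $\vp_1$ and $\vp_2$. This possibility was suggested by Kalton's results on bilinear maps on $L^p/H^p$, $p<1$ \cite{K}. Our construction uses Hardy martingales \cite{G} and their standard transference to the circle by lacunary substitution. The final passage to three generators is an analogue of the fact that a finitely generated ideal $I$ needs at most one more generator than $I/I^2$ (cf.\ \cite{MK}).

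Normalized Haar measure on any torus is denoted by $m$. In Sections 2 and 3 we fix $p=2/3$, and $C$ denotes absolute constants.

\section{A lemma on Hardy martingales}

Let $\eta_0,\ldots,\eta_N$ be the coordinates of $\T^{N+1}$, and let $\clf_j$ be the $\sigma$-algebra generated by $\eta_0,\ldots,\eta_j$. A \emph{Hardy martingale} is a sequence $G=(G_j)_{j=0}^N$ of bounded functions such that $G_j$ is $\clf_j$-measurable and, for $j\ge1$, is an $H^\infty$ function of $\eta_j$ with value $G_{j-1}$ at $\eta_j=0$. Sums, products and exponentials of Hardy martingales are Hardy martingales.

Fix a Hardy martingale $\beta$, with increments $\Delta_j=\beta_j-\beta_{j-1}$, and a stopping time $T\le N$. Assume that
\begin{equation}\label{steps}
|\Delta_j|\le1\text{ for all }j,\qquad |\Delta_j|=1\text{ for }1\le j<T.
\end{equation}
Put $W(b)=e^{-|b|^2/2}$. For $\alpha\in\C$ define a function on $\T^{N+1}$ by
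\[
[G]_\alpha=\sum_{j=0}^T\big(|G_j|\,W(\beta_j-\alpha)\big)^p.
\]
The lemma says that this quantity can be decreased on average by moving $G$ and $\alpha$ along an analytic disc. Here it is essential that $p<1$.

\begin{lem}\label{contract}
There are absolute constants $r\in\mathbb N$ and $C_0\ge1$ with the following property. Let $\alpha\in\C$ and let $G$ be a Hardy martingale with $G_0=0$. Then there are Hardy martingales $G(\zeta)$, entire in $\zeta\in\C$, such that $G(0)=G$, $G_0(\zeta)=0$, and, pointwise on $\T^{N+1}$,
\[
\int_\T[G(\zeta)]_{\alpha+r\zeta}\,dm(\zeta)\le e^{-2}[G]_\alpha,\qquad
\sup_{\zeta\in\T}\,[G(\zeta)]_{\alpha+r\zeta}\le C_0[G]_\alpha.
\]
Moreover, $G_j(\zeta)$ is a locally bounded Borel function of $\zeta$, $\alpha$ and the values $\beta_i,G_i$, $i\le j$.
\end{lem}

\begin{proof}
After translating $\beta$ we may assume that $\alpha=0$. Let $r\ge1$; the constants $C$ do not depend on $r$. We use repeatedly the identity
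\begin{equation}\label{gauss}
|e^{\bar bv}|\,W(b+v)=W(b)W(v).
\end{equation}
For a Hardy martingale $H$ with $H_0=0$ put
\[
d_l(H)=H_l-H_{l-1}e^{\bar\beta_{l-1}\Delta_l}.
\]
This is analytic in $\eta_l$ and vanishes at $\eta_l=0$. By \eqref{gauss},
\begin{equation}\label{diff}
|d_l(H)|W(\beta_l)\le|H_l|W(\beta_l)+|H_{l-1}|W(\beta_{l-1}).
\end{equation}

\smallskip\noindent\emph{Step 1: translation.}
For $a\in\C$ define
\[
(\mathcal P_aH)_j=\sum_{l=1}^j\Big(d_l(H)e^{\bar\beta_{l-1}v}+H_l\,(\beta_j-\beta_l)\,\frac{e^{\bar\beta_lv}-e^{\bar\beta_{l-1}v}}{v}\Big),
\]
where $v=\beta_j-\beta_l-a$ in the $l$-th summand. That summand equals $d_l(H)e^{-\bar\beta_{l-1}a}$ at time $j=l$. Afterwards it is an entire function of $\beta_j$ with $\clf_l$-measurable parameters. So $\mathcal P_aH$ is a Hardy martingale starting at $0$, and it is entire in $a$. For $a=0$ the $l$-th summand is
\[
H_le^{\bar\beta_l(\beta_j-\beta_l)}-H_{l-1}e^{\bar\beta_{l-1}(\beta_j-\beta_{l-1})},
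\]
whence $\mathcal P_0H=H$.

Both $e^{\bar\beta_{l-1}v}$ and $(e^{\bar\beta_lv}-e^{\bar\beta_{l-1}v})/v$ have modulus at most $|e^{\bar\beta_lv}|e^{|v|}$. If $|a|\le r$, then $|\beta_j-\beta_l|\le r+|v|$. Since $\beta_j-a=\beta_l+v$, we obtain from \eqref{gauss} and \eqref{diff}
\begin{equation}\label{transl}
|(\mathcal P_aH)_j|\,W(\beta_j-a)\le Cr\sum_{l=1}^j|H_l|W(\beta_l)\,e^{-|\beta_j-\beta_l-a|}.
\end{equation}

\smallskip\noindent\emph{Step 2: damping.}
The function $h(t)=t+\sqrt{1+t^2}$ satisfies $0<h(t)\le1+2|t|$, $0<h'<2$ and $h''(t)=(1+t^2)^{-3/2}$. Put $\rho(t)=\frac14\min_{|u-t|\le1}h''(u)$. Fix $i\ge1$. For $l\ge i$ let $t_l=|\beta_l-\beta_i|-r$, let $\omega_l=(\beta_l-\beta_i)/|\beta_l-\beta_i|$ (or $1$ if $\beta_l=\beta_i$), and let $\xi_l=\bar\omega_l\Delta_{l+1}$. Define
\begin{align*}
M^i_j&=\exp\Big(\frac1{32}\sum_{i\le l<j}\big(h'(t_l)\xi_l+\rho(t_l)\xi_l^2\big)\Big),\\
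D_j&=\exp\Big(-\frac1{32}\sum_{i\le l<j}\rho(t_l)|\xi_l|^2\Big).
\end{align*}
Both $M^i$ and $1/M^i$ are Hardy martingales. With $y=\re\xi_l$ we have $t_{l+1}\ge t_l+y$. Hence, by Taylor's formula,
\begin{align*}
h(t_{l+1})-h(t_l)&\ge h'(t_l)y+2\rho(t_l)y^2\\
&=\re\big(h'(t_l)\xi_l+\rho(t_l)\xi_l^2\big)+\rho(t_l)|\xi_l|^2.
\end{align*}
Summation gives the upper bound in
\begin{equation}\label{damp}
e^{-(j-i)/8}\le|M^i_j|\le2e^{|t_j|/16}D_j\qquad(j\ge i),
\end{equation}
and the lower bound follows from $|\xi_l|\le1$. For $i\le j\le T-2$ we have $|\xi_j|=1$, so
\[
e^{-p|t_j|/8}D_j^p\le C\rho(t_j)D_j^p\le C(D_j^p-D_{j+1}^p).
\]
For $j=T-1,T$ the left side is at most $1$. Therefore
\begin{equation}\label{occup}
\sum_{j=i}^Te^{-p|t_j|/8}D_j^p\le C.
\end{equation}

\smallskip\noindent\emph{Step 3: the analytic disc.}
Define a Hardy martingale $H^i$ by $H^i_j=0$ for $j<i$ and
\[
H^i_j=\frac{d_i(G)}{M^i_j}\exp\Big(\sum_{i<l\le j}\bar\beta_{l-1}\Delta_l\Big)\qquad(j\ge i).
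\]
Induction on $j$ gives $G_j=\sum_iM^i_jH^i_j$. Thus
\[
G(\zeta)=\sum_{i=1}^NM^i\cdot\mathcal P_{r\zeta}H^i
\]
has all the qualitative properties required. By \eqref{steps}, \eqref{gauss} and \eqref{damp},
\[
|H^i_l|W(\beta_l)\le2|d_i(G)|W(\beta_i)e^{-3(l-i)/8}\qquad(i\le l\le T).
\]
Insert this in \eqref{transl} and use $|\beta_l-\beta_i|\le l-i$. For $\zeta\in\T$ and $i\le j\le T$ we get
\begin{align*}
|M^i_j(\mathcal P_{r\zeta}H^i)_j|&\,W(\beta_j-r\zeta)
\le Cr|d_i(G)|W(\beta_i)\,e^{-|\beta_j-\beta_i-r\zeta|/4}|M^i_j|\\
&\le Cr|d_i(G)|W(\beta_i)\,e^{-|\beta_j-\beta_i-r\zeta|/16}e^{-|t_j|/8}D_j.
\end{align*}
The second inequality uses \eqref{damp} and $|\beta_j-\beta_i-r\zeta|\ge|t_j|$. Uniformly in $b\in\C$,
\[
\int_\T e^{-p|b-r\zeta|/16}\,dm(\zeta)\le C/r.
\]
Take $p$-th powers, sum over $j$ by \eqref{occup}, and sum over $i$ by \eqref{diff}. The result is
\[
\int_\T[G(\zeta)]_{r\zeta}\,dm(\zeta)\le Cr^{p-1}[G]_0,\qquad
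\sup_{\zeta\in\T}\,[G(\zeta)]_{r\zeta}\le Cr^p[G]_0.
\]
As $p<1$, we can fix an integer $r$ with $Cr^{p-1}\le e^{-2}$.
\end{proof}

\section{Generic pairs of singular inner functions}

Each $\vp\in\mathfrak S$ equals $e^{-A}$, where $A$ is the Herglotz integral of a positive singular measure. Put $\vp^a=e^{-aA}$ for $a>0$. If functions in the unit ball of $H^\infty(\D)$ converge locally uniformly to an inner function, then they converge in $H^2$. Hence $\vp\mapsto\vp^a$ is a homeomorphism of $\mathfrak S$, and $\vp^a\to1$ as $a\to0$. In this section $\vp$ and $\psi$ are functions of the two coordinates $z$ and $w$ of $\D^2$, respectively.

With $r$ and $C_0$ as in Lemma \ref{contract}, fix an integer $\Lambda\ge8000r^2+\log C_0$ and put
\[
\kappa=\frac{22}{\Lambda},\qquad\delta=\frac1{16r^2\Lambda}.
\]
Then $\kappa^2<\delta<1$.

\begin{propn}\label{generic}
For $\ve>0$ let $\mathcal U_\ve$ be the set of $(\vp,\psi)\in\mathfrak S^2$ for which there are $e_1,e_2,e_3\in H^\infty(\D^2)$, and finitely many $g_t\in H^\infty(\D^2)$ indexed by rationals $t\in[-\kappa,\kappa]$, such that
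\[
\max_i\|e_i\|_2<\ve,\qquad
\Big\|\vp^{1-\delta}\psi+e_1e_2e_3-\sum_t\vp^{1+t}\psi^{1-t}g_t\Big\|_2<\ve.
\]
Then $\mathcal U_\ve$ is open and dense in $\mathfrak S^2$.
\end{propn}

\begin{proof}
Openness is clear. To prove density, fix $(\vp,\psi)\in\mathfrak S^2$, with singular measures $\mu$ and $\nu$. We first solve the problem on a larger torus.

Call an integrable function on a torus \emph{analytic} if every non-zero multi-index in its Fourier spectrum has its last non-zero entry positive. A bounded function is analytic exactly when its successive conditional expectations form a Hardy martingale whose initial term lies in $H^\infty(\D)$. In particular, a bounded function is analytic if, as a function of the last variable, it belongs to $H^\infty$ and vanishes at $0$. The bounded analytic functions form an algebra which is closed under bounded convergence in measure. For bounded real $u$ there is a unique real $\tilde u\in L^2$ of mean zero such that $u+i\tilde u$ is analytic. Approximating $u$ by its Fej\'er means shows that $e^{\pm(u+i\tilde u)}$ are analytic.

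Let $R\ge2r$ and $N$ be integers. We shall let first $N$ and then $R$ tend to infinity. Put
\[
K=R^2,\quad \ell=\Lambda R,\quad s=11R,\quad\alpha_0=3R,\quad\beta_0=R.
\]
We use two tori, $X$ with coordinates $(z,\zeta_1,\ldots,\zeta_K,\zeta)$ and $Y$ with coordinates $(w,\eta_1,\ldots,\eta_N,\eta)$. Here $w$ plays the role of $\eta_0$. Let $\mathcal B$ be the algebra of bounded functions on $X\times Y$ that are analytic on $X$ and on $Y$ separately.

\smallskip\noindent\emph{Step 1: two random walks.}
Finitely supported measures are weak$^*$ dense in the positive measures, and a point mass can be spread over a short arc. So there are sets $E,F\subseteq\T$, depending on $R$, such that
\[
\ell\alpha_01_E\,dm\to\mu,\qquad\ell\beta_01_F\,dm\to\nu\qquad(R\to\infty)
\]
in the weak$^*$ topology. Let $A_0(z)$ and $B_0(w)$ be the Herglotz integrals of these approximating measures. Then $m(E),m(F)\to0$, while $e^{-A_0}\to\vp$ and $e^{-B_0}\to\psi$ in $H^2$.

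For $z\notin E$ let $\tau=0$. For $z\in E$ let $\tau$ be the first $k\le K$ with $r|\zeta_1+\cdots+\zeta_k|\ge R/2$, or $K$ if there is none. Put
\[
\alpha_k=\alpha_0+r\sum_{i\le\min(k,\tau)}\zeta_i.
\]
Thus $2R\le\re\alpha_k\le4R$.

Let $\Omega=\{b:0<\re b<12R\}$. For $b\in\Omega$ let $\chi_b$ be the conformal map of $\D$ onto $\Omega\cap(b+\D)$ with $\chi_b(0)=b$ and $\chi_b'(0)>0$. For $b\in\partial\Omega$ let $\chi_b\equiv b$. If $w\in F$, put $\beta_j=\chi_{\beta_{j-1}}(\eta_j)$, and let $T$ be the first $j\le N$ with $\beta_j\in\partial\Omega$, or $N$ if there is none. If $w\notin F$, put $\beta_j=\beta_0$ and $T=0$. Then $\beta$ is a Hardy martingale satisfying \eqref{steps}, and $\beta_N=\beta_T$.

The martingale $\re\beta_j$ stays in $[0,12R]$, and its increments have conditional variance $\frac12\E(|\Delta_j|^2\mid\clf_{j-1})$. Hence $\E((T-j)_+\mid\clf_j)\le1+288R^2$. Repeated use of Markov's inequality gives, uniformly in $N$,
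\begin{equation}\label{tail}
m(T>600R^2k)\le2^{-k}\qquad(k\in\mathbb N).
\end{equation}

Finally put
\begin{gather*}
\alpha_*=\alpha_K+1_E(z)\frac{2\zeta^3\re\alpha_K}{1-\zeta^3},\qquad
\beta_*=\beta_N+1_F(w)\frac{2\eta\re\beta_N}{1-\eta},\\
A=A_0+\ell(\alpha_*-\alpha_0),\qquad B=B_0+\ell(\beta_*-\beta_0).
\end{gather*}
Almost everywhere, $\re\alpha_*=0$ for $z\in E$ and $\re\beta_*=0$ for $w\in F$. Thus $e^{-aA}$ and $e^{-aB}$, $a\ge0$, are unimodular elements of $\mathcal B$. Also $A=A_0$ for $z\notin E$, and $B=B_0$ for $w\notin F$.

\smallskip\noindent\emph{Step 2: iteration of Lemma \ref{contract}.}
We start from
\[
G^{(0)}_j=\big(1-e^{-2R(\beta_j-\alpha_0+2R)}\big)e^{-(\beta_j-\alpha_0)^2/2},
\]
which vanishes for $j=0$. For $v\in\C$ and $x\in\mathbb R$ we have
\begin{equation}\label{elem}
|e^{-v^2/2}|W(v)=e^{-(\re v)^2},\qquad e^{-2R(x+2R)}e^{-x^2}\le e^{-3R^2}.
\end{equation}
Hence $[G^{(0)}]_{\alpha_0}\le2T$. For $k\le\tau$ apply Lemma \ref{contract} to $G^{(k-1)}$ and $\alpha_{k-1}$, and put $G^{(k)}=G^{(k-1)}(\zeta_k)$. For $k>\tau$ put $G^{(k)}=G^{(k-1)}$. At each point of $Y$, the sequence $e^{2\min(k,\tau)}[G^{(k)}]_{\alpha_k}$ is then a supermartingale on $X$. The function
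\[
O=\exp\Big(-\frac3{r^2}\sum_{k=1}^K\overline{(\alpha_{k-1}-\alpha_0)}\,(\alpha_k-\alpha_{k-1})\Big)
\]
is analytic on $X$, and $|O|^p=\exp(\tau-|\alpha_K-\alpha_0|^2/r^2)$. For $z\in E$, either $\tau=R^2$ or $|\alpha_K-\alpha_0|\ge R/2$, so $|O|^p\le e^{2\tau}e^{-R^2/(4r^2)}$. Define
\[
U_j=e^{-2R(\beta_j-\alpha_K+2R)}+O\,G^{(K)}_je^{(\beta_j-\alpha_K)^2/2}.
\]
Each $U_j$ is analytic on $X$. On $Y$, the $U_j$ form a Hardy martingale with constant initial term. So $U_T\in\mathcal B$. If $z\notin E$, then $U_j=1$ for all $j$. Put
\[
x_j=\re(\beta_j-\alpha_K)\in[-4R,10R],\qquad u_j=|U_j|e^{-x_j^2},\qquad S=\sum_{j=0}^Tu_j^p.
\]
By \eqref{elem}, $S\le(T+1)e^{-2R^2}+|O|^p[G^{(K)}]_{\alpha_K}$. For $z\in E$, the two estimates of the lemma therefore give
\begin{gather}
\int S\,dm(\zeta_1,\ldots,\zeta_K)\le3(T+1)e^{-R^2/(4r^2)},\label{mean}\\
S\le3(T+1)(eC_0)^{R^2}.\label{sup}
\end{gather}

\smallskip\noindent\emph{Step 3: expansion in exponentials.}
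Let $V=U_Te^{2s(\beta_*-\beta_T)}$, so that $|V|\le|U_T|$. We claim that
\begin{equation}\label{expand}
V=\sum_{\sigma=-s}^se^{2\sigma(\beta_*-\alpha_K)}h_\sigma,
\end{equation}
where the $h_\sigma$ are bounded, analytic on $Y$, independent of $\zeta$, and satisfy
\begin{equation}\label{coeff}
\Big(\sum_\sigma|h_\sigma|\Big)^p\le C\big(e^{16R}+e^{121R^2}1_{\{T=N\}}\big)S.
\end{equation}
Put $s_j=\lceil x_j\rceil$ and $V_j=U_je^{2s_j(\beta_*-\beta_j)}$. Then $|s_j-s_{j-1}|\le1$, and
\[
V=V_0+\sum_{j=1}^T(V_j-V_{j-1})+(V-V_T).
\]
Give the first term the label $s_0$, the term $V_j-V_{j-1}$ the label $s_{j-1}+1$, and the last term the label $s$. Let $h_\sigma$ be $e^{-2\sigma(\beta_*-\alpha_K)}$ times the sum of the terms with label $\sigma$. Then \eqref{expand} holds.

The contribution of $V_0$ is constant on $Y$. In the other contributions $\beta_*$ occurs only through factors $e^{-a\beta_*}$ with $a\ge0$. That of $V-V_T$ is thus in $H^\infty$ as a function of $\eta$, and it vanishes at $\eta=0$. That of $V_j-V_{j-1}$ is carried by the event $\{j\le T,\ s_{j-1}+1=\sigma\}\in\clf_{j-1}$. For $l\ge j$, its conditional expectation given $\clf_l$ is obtained by replacing $\beta_*$ with $\beta_l$. At $l=j$ this gives
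\[
e^{-2\sigma(\beta_j-\alpha_K)}\big(U_j-U_{j-1}e^{2s_{j-1}\Delta_j}\big),
\]
which is analytic in $\eta_j$ and vanishes at $\eta_j=0$. So $h_\sigma$ is analytic on $Y$.

If $w\notin F$, only $V_0$ contributes. In that case $s_0<0$ and $|h_{s_0}|=|U_0|e^{-2s_0x_0}\le eu_0$. If $w\in F$ and $\sigma\ge s_j$, then
\begin{align*}
|V_je^{-2\sigma(\beta_*-\alpha_K)}|&=|U_j|\exp\big(-2s_jx_j+2(\sigma-s_j)\re\alpha_K\big)\\
&\le u_j\exp\big(1-s_j^2+8R(\sigma-s_j)\big).
\end{align*}
In every term but the last, each $V_j$ occurs with $\sigma-s_j\le2$. For the last term note that $|V|\le|V_T|$, and distinguish three cases. If $\re\beta_T=0$, the term vanishes. If $\re\beta_T=12R$, then $s_T\ge8R$ and $s-s_T\le3R$, so it contributes at most $2u_T$. Otherwise $T=N$, and since $s-s_T\le15R$ it contributes at most $2e^{121R^2}u_T$. This proves \eqref{coeff}.

\smallskip\noindent\emph{Step 4: the solution on $X\times Y$.}
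Put
\[
M_\sigma=\exp\big(\delta A_0-A-B+2\sigma(\beta_*-\alpha_*)\big),\qquad\Psi=\sum_\sigma M_\sigma h_\sigma.
\]
With $t=2\sigma/\ell\in[-\kappa,\kappa]$ we have
\[
M_\sigma=e^{-(1+t)A-(1-t)B}\cdot e^{(\delta+t)A_0-tB_0+2\sigma(\beta_0-\alpha_0)},
\]
and the second factor belongs to $H^\infty(\D^2)$. By \eqref{expand},
\[
\Psi=\sum_\sigma M_\sigma h_\sigma\big(1-e^{-2(s-\sigma)(\alpha_*-\alpha_K)}\big)+M_sU_Te^{2s(\alpha_K-\beta_T)}.
\]
The coefficients in the sum over $\sigma$ are analytic on $Y$. As functions of $\zeta$ they are in $H^\infty$ and vanish at $0$. So they belong to $\mathcal B$, as does $U_Te^{2s(\alpha_K-\beta_T)}$. Therefore
\[
\Psi=\sum_te^{-(1+t)A-(1-t)B}g_t,\qquad g_t\in\mathcal B.
\]

In the variable $\zeta$, the function $\Psi$ is an $H^\infty$ function of $\zeta^3$. Its value at $\zeta=0$ is
\[
\Psi_0=\exp\big((\delta-1)A_0-\ell(\alpha_K-\alpha_0)-B\big)V.
\]
If $z\notin E$, then $\Psi=\Psi_0$ and $|\Psi_0|\le1$. If also $w\notin F$, then $\Psi_0=e^{-(1-\delta)A-B}$. If $z\in E$, then \eqref{sup} and the choice of $\Lambda$ give
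\begin{equation}\label{psi0}
|\Psi_0|\le e^{(3\delta-2)\Lambda R^2}e^{100R^2}S^{3/2}\le6(T+1)^{3/2}e^{-R^2}.
\end{equation}
With \eqref{tail}, these facts show that $\|e^{-(1-\delta)A-B}-\Psi_0\|_2\to0$ as $R\to\infty$, uniformly in $N$.

For $z\in E$ we have $|M_\sigma h_\sigma|\le e^{3\delta\Lambda R^2}|h_\sigma|$. (When $w\notin F$, recall that only $\sigma=s_0<0$ occurs.) Hence $|\Psi-\Psi_0|\le Z$, where
\[
Z=\frac1R+1_E(z)\Big(e^{3\delta\Lambda R^2}\sum_\sigma|h_\sigma|+|\Psi_0|\Big)
\]
is independent of $\zeta$. Since $3p\delta\Lambda=1/(8r^2)$, it follows from \eqref{tail}, \eqref{mean}, \eqref{coeff} and \eqref{psi0} that
\[
\limsup_{N\to\infty}\int Z^p\,dm\le R^{-p}+CR^2e^{16R-R^2/(8r^2)}+CR^2e^{-pR^2}.
\]
This tends to $0$ as $R\to\infty$. Let $u=\frac13\log Z$, form $\tilde u$ on $Y$, and put
\[
e_1=e_2=\zeta e^{u+i\tilde u},\qquad e_3=(\Psi-\Psi_0)/e_1^2.
\]
Each $e_i$ is analytic on $Y$ and, as a function of $\zeta$, is in $H^\infty$ and vanishes at $0$. So $e_i\in\mathcal B$. Also $|e_i|^2\le Z^{2/3}=Z^p$ and $e_1e_2e_3=\Psi-\Psi_0$.

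Given $0<\ve'<\ve$, we can therefore fix $R$ and $N$ so that all the numbers
\begin{equation}\label{six}
\begin{gathered}
\|e^{-A}-\vp\|_2,\qquad\|e^{-B}-\psi\|_2,\qquad\|e_i\|_2\quad(i=1,2,3),\\
\Big\|e^{-(1-\delta)A-B}+e_1e_2e_3-\sum_te^{-(1+t)A-(1-t)B}g_t\Big\|_2
\end{gathered}
\end{equation}
are less than $\ve'/2$.

\smallskip\noindent\emph{Step 5: return to the bidisc.}
Replace $e_i$ and $g_t$ by Fej\'er means. In $A$ and $B$ replace $\zeta,\eta$ by $\varrho\zeta,\varrho\eta$ with $\varrho<1$, and then take Fej\'er means. This approximates all these functions in measure by analytic trigonometric polynomials. The sup norms of $e_i$ and $g_t$ do not increase, and the new $A,B$ have non-negative real parts and real means. Given $\ve''>0$, we may thus arrange that the numbers \eqref{six} remain less than $\ve'/2$ and that
\begin{equation}\label{almost}
1-\|e^{-2A}\|_2^2<\ve'',\qquad1-\|e^{-2B}\|_2^2<\ve''.
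\end{equation}

Next substitute $(z,z^q,\ldots,z^{q^{K+1}})$ and $(w,w^q,\ldots,w^{q^{N+1}})$ for the coordinates of $X$ and $Y$. For large integers $q$ our trigonometric polynomials become polynomials in $z$ and $w$, with unchanged constant terms. For any continuous function on $X\times Y$, its integral after substitution tends to its original integral as $q\to\infty$, since this is true for characters. So \eqref{almost} and the bounds on \eqref{six} persist for large $q$. (For the first two norms, approximate $\vp$ and $\psi$ in $H^2$ by polynomials.)

Now $A$ is a polynomial in $z$, and is the Herglotz integral of the positive measure $\re A\,dm$. Approximating this measure weak$^*$ by finitely supported ones gives $\vp_k\in\mathfrak S$ with $\vp_k^a\to e^{-aA}$ weakly in $H^2$ for each $a>0$. For $0<a\le2$ it follows that
\[
\lim_k\|\vp_k^a-e^{-aA}\|_2^2=1-\|e^{-aA}\|_2^2<\ve''.
\]
Choose $\psi_k$ from $B$ in the same way. The bound on $\sum_t\|g_t\|_\infty$ does not depend on $\ve''$. So for small $\ve''$ and large $k$ we have $(\vp_k,\psi_k)\in\mathcal U_\ve$, $\|\vp_k-\vp\|_2<\ve'$ and $\|\psi_k-\psi\|_2<\ve'$.
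\end{proof}

\section{Proof of the main result}

Let $\mathcal G$ be the set of pairs $(\vp,\psi)$ of non-constant functions in $\mathfrak S$ such that $(\vp^a,\psi^b)\in\mathcal U_\ve$ for all positive rationals $a,b,\ve$. By Proposition \ref{generic} and Baire's theorem, $\mathcal G$ is a dense $G_\delta$ subset of $\mathfrak S^2$. We regard $\vp$ and $\psi$ as functions of $z_1$ and $z_2$.

\begin{lem}\label{matrix}
Let $(\vp,\psi)\in\mathcal G$ and let $d\ge1$ be an integer. Then the identity matrix $I_3$ is an $H^2$-limit of matrices
\[
LM+\vp^dP+\psi^dQ,
\]
where $L,M,P,Q$ have entries in $H^\infty(\D^2)$, $L$ is $3\times2$ and $M$ is $2\times3$.
\end{lem}

\begin{proof}
For $\gamma>0$ let $J_\gamma$ be the ideal of $H^\infty(\D^2)$ generated by the monomials $\vp^a\psi^b$ with $a,b$ positive rationals and $ab\ge\gamma$. Let $\clz_\gamma$ be the $H^2$-closure of
\[
\{U\diag(1,1,g)V:\ g\in J_\gamma,\ U,V\in GL_3(H^\infty(\D^2))\}.
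\]
It is invariant under left and right multiplication by $GL_3(H^\infty(\D^2))$. Put $q=(1-\delta)/(1-\kappa^2)<1$. We claim that $\clz_{q\gamma}\subseteq\clz_\gamma$.

It suffices to show that $\diag(1,1,g)\in\clz_\gamma$ whenever
\[
g=g_0+f_1g_1+\cdots+f_kg_k,
\]
where $g_0\in J_\gamma$, $g_i\in H^\infty(\D^2)$, and the $f_i$ are among the monomials generating $J_{q\gamma}$. We use induction on $k$, the case $k=0$ being trivial. Let $f_k=\vp^a\psi^b$ and let $\ve>0$ be rational. The pair $(\vp^{a/(1-\delta)},\psi^b)$ belongs to $\mathcal U_\ve$, and
\[
\frac{a(1+t)}{1-\delta}\cdot b(1-t)\ge\frac{ab}{q}\ge\gamma\qquad(|t|\le\kappa).
\]
So there are $e_0,\ldots,e_3\in H^\infty(\D^2)$ with $\|e_i\|_2<\ve$ and $f_k+e_1e_2e_3-e_0\in J_\gamma$. Elementary row and column operations reduce the matrix
\[
\begin{pmatrix}1&e_1&0\\0&1&e_2\\g_ke_3&0&g-g_ke_0\end{pmatrix}
\]
to $\diag(1,1,g')$, where
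\[
g'=g_0+g_k(f_k+e_1e_2e_3-e_0)+\sum_{i=1}^{k-1}f_ig_i.
\]
By induction this matrix belongs to $\clz_\gamma$. As $\ve\to0$ it tends to $\diag(1,1,g)$, which proves the claim.

It follows that $\clz_\gamma\subseteq\clz_{d^2}$ for every $\gamma>0$. In particular $\diag(1,1,\vp^a\psi^a)\in\clz_{d^2}$ for all rational $a>0$, and letting $a\to0$ gives $I_3\in\clz_{d^2}$. Finally, $ab\ge d^2$ forces $a\ge d$ or $b\ge d$. So $J_{d^2}$ lies in the ideal generated by $\vp^d$ and $\psi^d$, while $U\diag(1,1,0)V$ has the form $LM$.
\end{proof}

\begin{thm}\label{main}
Let $(\vp,\psi)\in\mathcal G$ and $n\ge2$. Let $\cls$ be a submodule of $H^2(\D^n)$ which contains $\vp$ and $\psi$, and in which the bounded functions are dense. Then $\cls=[\vp,g_1,g_2]$ for all $(g_1,g_2)$ in a dense $G_\delta$ subset of $\cls\times\cls$. In particular, $\rank\cls\le3$.
\end{thm}

\begin{proof}
Recall that submodules are invariant under $H^\infty(\D^n)$. For bounded $f\in\cls$ and $\ve>0$, the set of pairs $(g_1,g_2)\in\cls^2$ with
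\[
\operatorname{dist}(f,[\vp,g_1,g_2])<\ve
\]
is open. By Baire's theorem it suffices to show that each such set is dense. So let $h_1,h_2,f\in\cls$ be bounded. We shall find $(g_1,g_2,g_3)\in\cls^3$, as close as we wish to $(h_1,h_2,f)$, such that $g_3\in[\vp,g_1,g_2]$.

Fix $d$ so large that, with $\theta=\vp^{1/d}$, the bounded column vector
\[
v=\big(\psi+\theta(h_1-\psi),\ \theta h_2,\ \theta f\big)^{\mathsf T}\in\cls^3
\]
is close to $(h_1,h_2,f)^{\mathsf T}$. By Lemma \ref{matrix}, choose $A=LM+\vp^dP+\psi^dQ$ so that $Av$ is close to $v$. For $t>0$ put
\begin{gather*}
L_t=\vp^tL+(1-\vp^t)\begin{pmatrix}I_2\\0\end{pmatrix},\qquad
M_t=\vp^tM+(1-\vp^t)\begin{pmatrix}I_2&0\end{pmatrix},\\
A_t=L_tM_t+\vp^dP+\vp^t\psi^dQ.
\end{gather*}
Fix $t$ so small that $g=(g_1,g_2,g_3)^{\mathsf T}=A_tv$ is close to $Av$.

We now compute in the quotient of the ring $H^\infty(\D^n)$ by the ideal generated by $\vp,g_1,g_2$. There $\vp^t$ is nilpotent. The $(1,1)$ entry of $A_t$ is congruent to $1$ modulo $\vp^t$, so it is invertible. The equation $g_1=0$ then shows that $\psi$ is a multiple of $\theta$, whence $\psi^d=0$. Thus $g=L_tM_tv$. The upper $2\times2$ block of $L_t$ is congruent to $I_2$ modulo $\vp^t$, so it too is invertible. Since $g_1=g_2=0$, we get $M_tv=0$, and therefore $g_3=0$.

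In other words, $g_3$ belongs to the ideal generated by $\vp,g_1,g_2$, and hence to $[\vp,g_1,g_2]$.
\end{proof}

Taking $\cls=\cls_\Phi$ gives part (a) of the theorem in the introduction.

\begin{cor}\label{three}
If $(\vp_1,\vp_2)\in\mathcal G$, then $\rank\cls_\Phi\le3$. In particular, $\rank\cls_\Phi<n$ when $n\ge4$.
\end{cor}

\section{Lower bounds}

Regard $\Phi$ as a column vector. Suppose that the entries of a column $g=(g_1,\ldots,g_k)^{\mathsf T}$ generate $\cls_\Phi$, and write $g=G\Phi$, where $G$ is a $k\times n$ matrix over $H^2(\D^n)$. The following lemma is a matrix form of the passage to a semi-invariant subspace used in \cite{CDS}.

\begin{lem}\label{approx}
There are polynomial $n\times k$ matrices $P_\nu$ such that
\[
P_\nu G=I_n+E_\nu+K_\nu,
\]
where $E_\nu\to0$ in $H^2$ and the entries of $K_\nu$ lie in $\cls_\Phi$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\T^n)$ onto $\clq_{\vp_1}\otimes\cdots\otimes\clq_{\vp_n}$. If $f=\sum_i\vp_ic_i$ with $c_i\in H^2(\D^n)$, then $\Pi(\bar\vp_jf)=\Pi c_j$. Hence $\|\Pi c_j\|\le\|f\|$. Choose $P_\nu$ with $P_\nu g\to\Phi$ and apply this to the entries of $(P_\nu G-I_n)\Phi$. It follows that $E_\nu=\Pi(P_\nu G-I_n)$ tends to $0$.
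\end{proof}

By a theorem of Dyakonov and Khavinson \cite{DK}, $\clq_\vp$ contains a non-zero function in $C^\infty(\overline\D)$ if and only if $\vp$ has a zero or its singular measure charges a Beurling--Carleson set. So the next theorem is part (c).

\begin{thm}\label{full}
If $\clq_{\vp_j}$ contains a non-zero $k_j\in C^\infty(\overline\D)$ for each $j<n$, then $\rank\cls_\Phi=n$.
\end{thm}

\begin{proof}
Suppose that there are fewer than $n$ generators, and let $p=2/n$. Then $\det(P_\nu G)=0$. By Lemma \ref{approx} and H\"older's inequality, $\det(I_n+E_\nu)$ belongs to $\sum_j\vp_jH^p(\D^n)$ and tends to $1$ in $H^p$. So the closure of this sum contains all polynomials.

Expand $f\in H^p(\D^n)$ in the first $n-1$ variables, with coefficients $f_\gamma(z_n)$, $\gamma\in\mathbb Z_+^{n-1}$. The one variable estimate $|\hat h(l)|\le C_p(l+1)^{1/p}\|h\|_p$ \cite[Chapter 6]{D}, applied in each of these variables, gives $\|f_\gamma\|_p\le C\|f\|_p\prod_j(\gamma_j+1)^{1/p}$. The Taylor coefficients of the $k_j$ decay faster than any power. Therefore
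\[
Lf=\sum_\gamma f_\gamma\prod_{j<n}\overline{\hat k_j(\gamma_j)}
\]
defines a continuous map $H^p(\D^n)\to H^p(\D)$. For polynomials $f$ we have $L(\vp_jf)=0$ if $j<n$, and $L(\vp_nf)=\vp_nLf$. By continuity, $L$ maps the closure of $\sum_j\vp_jH^p(\D^n)$ into the closed subspace $\vp_nH^p(\D)$, which contains no non-zero constant. But $L$ maps some monomial to a non-zero constant, a contradiction.
\end{proof}

For part (b) we use Carleson's interpolation lemma (\cite{C}; see also \cite[Chapter 12]{D}). It provides an absolute constant $c_0>0$ with the following property. If $B$ is a finite Blaschke product with simple zeros, $0<\ve<1/2$, and $h$ is analytic and bounded by $1$ on $\{|B|<\ve\}$, then some function in $H^\infty(\D)$ of norm at most $\ve^{-c_0}$ agrees with $h$ at the zeros of $B$.

\begin{lem}\label{carleson}
Let $\theta_1,\ldots,\theta_d$ be non-constant inner functions and $0<\ve<1/2$. Let $f\in H^1(\D^d)$, and let $H$ be a non-zero Hilbert space valued $H^2$ function on $\D^d$. Suppose that $|f(x)|\le\|H(x)\|^2$ whenever $|\theta_j(x_j)|<2\ve$ for all $j$. Then
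\[
\Big|\int_{\T^d}f(x)\prod_{j=1}^dx_j\overline{\theta_j(x_j)}\,dm\Big|\le\ve^{-c_0d}\|H\|_2^2.
\]
\end{lem}

\begin{proof}
Let $d=1$ and $\theta=\theta_1$. Let $O$ be the outer function with modulus $\|H\|^2$ on $\T$, so that $\|H\|^2\le|O|$ on $\D$. By Frostman's theorem there are arbitrarily small $a$, $|a|<\ve$, for which $(\theta-a)/(1-\bar a\theta)$ is a Blaschke product with simple zeros. If $B$ is one of its partial products, then $\{|B|<\ve\}\subseteq\{|\theta|<2\ve\}$. Carleson's lemma, applied to $f/O$, gives $h$ with $\|h\|_\infty\le\ve^{-c_0}$ and $f-Oh\in BH^1$. Hence
\[
\Big|\int_\T xf\bar B\,dm\Big|=\Big|\int_\T xOh\bar B\,dm\Big|\le\ve^{-c_0}\|H\|_2^2.
\]
Pass to the limit in $B$, and then let $a\to0$. For $d>1$, integrate one variable at a time, each time regarding $H$ as a function of the remaining variables with values in a Hardy space.
\end{proof}

\begin{thm}\label{lower}
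If $n\ge3$ and at least two of the $\vp_j$ have zeros, then $\rank\cls_\Phi\ge3$.
\end{thm}

\begin{proof}
By Theorem \ref{full} we may assume that some $\vp_j$ is zero-free. Order the variables so that $\vp_1,\ldots,\vp_d$ are zero-free and $\vp_j(a_j)=0$ for $j>d$, where $1\le d\le n-2$. Write $x=(z_1,\ldots,z_d)$ and $a=(a_{d+1},\ldots,a_n)$.

Suppose that $\cls_\Phi=[g_1,g_2]$. Since $\vp_1\in\cls_\Phi$, the functions $g_1,g_2$ have no common zero. Split $G=(G'\ \,G'')$ and $\Phi=(\Phi',\Phi'')$, where $G''$ consists of the last two columns and $\Phi''$ of the last two entries. Put
\[
D(x)=\det G''(x,a),\qquad H(x)=G(x,\cdot)\in H^2(\D^{n-d};\C^{2\times n}).
\]
Take the lower right $2\times2$ minor in Lemma \ref{approx} and evaluate the last $n-d$ variables at $a$. This shows that
\begin{equation}\label{dense}
\C[x]\,D+\sum_{j\le d}\vp_jH^1(\D^d)\quad\text{is dense in }H^1(\D^d).
\end{equation}

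Let $k$ be the larger of the orders of the zeros $a_{n-1}$ and $a_n$. We claim that
\begin{equation}\label{small}
|D(x)|\le C\|H(x)\|^2\max_{j\le d}|\vp_j(x_j)|^{1/(k+1)}.
\end{equation}
Here and below, positive constants $c,C$ depend only on $\Phi$ and $a$. Fix $x$ with $D(x)\ne0$ and put $\rho=|D(x)|/\|H(x)\|^2\le C$. Set $z_j=a_j$ for $d<j<n-1$, and let $(z_{n-1},z_n)$ vary in the closed ball of radius $c\rho$ about $(a_{n-1},a_n)$. If $c$ is small, Cauchy's estimates give $\|G\|\le C\|H(x)\|$ and $|\det G''|\ge\rho\|H(x)\|^2/2$ on this ball. So there
\[
(G'')^{-1}g=\Phi''+(G'')^{-1}G'\Phi',
\]
and the last term has norm at most $C\rho^{-1}\max_{j\le d}|\vp_j(x_j)|$. The map $\Phi''$ vanishes at the centre, and $|\Phi''|\ge c\rho^k$ on the boundary. As $g$ has no zero, Rouch\'e's theorem in $\C^2$ forces $\rho^{k+1}\le C\max_{j\le d}|\vp_j(x_j)|$. This is \eqref{small}.

Choose an integer $l>c_0d$, and inner functions $\theta_j$ with $\theta_j^{l(k+1)}=\vp_j$ for $j\le d$. The functional
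\[
\lambda(f)=\int_{\T^d}f(x)\prod_{j\le d}x_j\overline{\theta_j(x_j)}\,dm
\]
is bounded and non-zero on $H^1(\D^d)$, and vanishes on each $\vp_jH^1(\D^d)$. For a polynomial $P$, \eqref{small} and Lemma \ref{carleson} give
\[
|\lambda(PD)|\le C\|P\|_\infty(2\ve)^l\ve^{-c_0d}\|H\|_2^2\qquad(0<\ve<1/2).
\]
Letting $\ve\to0$ we find $\lambda(PD)=0$, contrary to \eqref{dense}.
\end{proof}

Together with Corollary \ref{three}, this gives part (b).

\begin{cor}
If $(\vp_1,\vp_2)\in\mathcal G$ and two of $\vp_3,\ldots,\vp_n$ have zeros, then $\rank\cls_\Phi=3$.
\end{cor}

The formula $\rank\cls_\Phi=n$ is thus always true for $n=2$ and fails in general for each $n\ge4$. The generator $\vp$ in Theorem \ref{main} serves to make $\vp^t$ nilpotent, and we have not been able to dispense with it. This leaves the following question: can $\cls_\Phi$ have rank $2$ when $n\ge3$? By Theorems \ref{full} and \ref{lower}, in such an example at most one $\vp_j$ could have a zero, and at least two would be singular with no mass on any Beurling--Carleson set.

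\end{document}
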